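\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\check{Q}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\waf}{\widetilde{w}}
\newcommand{\vaf}{\widetilde{v}}
\newcommand{\ar}{\widetilde{\Phi}}
\newcommand{\as}{\widetilde{\Delta}}
\newcommand{\ac}{A_{\circ}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\mathcal{PF}}
\newcommand{\som}{\mathcal{S}^p}
\newcommand{\parkm}{\mathsf{Park}_{\Phi}^{(m)}}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short path from Anderson to Zeta}
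\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with coroot lattice $\Q$ and Coxeter number $h$.
Thiel proved that, for $p$ prime to $h$, a uniform Anderson map takes the $p$-stable affine Weyl group elements bijectively to $\Q/p\Q$; that for $p=mh+1$ it yields an equivariant bijection $\zeta$ from $\Q/p\Q$ to the $m$-nonnesting parking functions; and that in type $A$ the two maps recover those of Gorsky--Mazin--Vazirani and Haglund--Loehr.
We give a short proof of all of this from textbook facts.
One cancellation lemma for sums of positive roots replaces the structure theory of the extended Shi arrangement, and one congruence replaces the abacus computations.
\end{abstract}

\maketitle

\section{Introduction}
This article gives a short and self-contained proof of the main result of Thiel's paper \cite{Thi}, which extends two bijections on parking functions from type $A_{n-1}$ to every irreducible crystallographic root system $\Phi$.

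\subsection{The two maps in type $A_{n-1}$}
The \defn{zeta map} $\zeta_{HL}$ of Haglund and Loehr \cite{HL,Hag} turns vertically labelled Dyck paths into diagonally labelled ones. It matches up two formulas for the Hilbert series of diagonal harmonics.
The \defn{Anderson map} $\A_{GMV}$ of Gorsky, Mazin and Vazirani \cite{GMV} turns $p$-stable affine permutations into rational parking functions.

\subsection{The three levels}
Let $W$, $\Q$ and $h$ be the Weyl group, coroot lattice and Coxeter number of $\Phi$.
The theorem has a rational level, a Fu\ss-Catalan level and a Coxeter-Catalan level. The maps in it are those of \cite{Thi}, and we define each of them below.

\begin{maintheorem}[{\cite[Sections 8, 9, 15 and 16]{Thi}}]
Let $p$ and $m$ be positive integers with $\gcd(p,h)=1$.
\begin{enumerate}
\item The uniform Anderson map $\A:\wa^p\to\Q/p\Q$ is a bijection.
\item In type $A_{n-1}$ we have $\A_{GMV}=\chi\circ\A$, where $\chi$ is the natural bijection from $\Q/p\Q$ to the $p/n$-parking functions.
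\item For $p=mh+1$ the map $\Theta:\parkm\to\wa^p$ is a well-defined bijection, and $\zeta=\Theta^{-1}\circ\A^{-1}$ is an isomorphism of $W$-sets from $\Q/p\Q$ to $\parkm$.
\item In type $A_{n-1}$ with $m=1$ we have $\zeta_{HL}=\epsilon\circ\zeta\circ\chi^{-1}$, where $\epsilon$ is the natural bijection from nonnesting parking functions to diagonally labelled Dyck paths.
\end{enumerate}
\end{maintheorem}

\subsection{Earlier work}
Most of the weight of the original proof lies in part (3). It rests on Shi's characterisation of the addresses of alcoves \cite[Theorem 5.2]{Shi}, on Athanasiadis' theory of geometric chains and their indecomposable elements \cite[Section 3]{Ath}, on Haiman's description of stabilizers in the finite torus \cite[Lemma 7.4.1]{Hai}, on Sommers' theorem that antichains are conjugate to sets of simple roots \cite[Theorem 6.4]{Som05}, and on a study of minimal alcoves in all chambers \cite[Section 12]{Thi}.
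The later account for $m=1$ by Sulzgruber and Thiel \cite[Section 2]{ST} draws on largely the same sources.
Dyer, Fishel, Hohlweg and Mark \cite{DFHM} have reproved the results on minimal alcoves, as part of a theory of low elements in arbitrary Coxeter groups.

We assume none of these results. Three observations take their place.
\begin{itemize}
\item A system of lower and upper bounds on the positive roots is solvable once it satisfies two local inequalities (Lemma \ref{cancel}). This produces the minimal alcove of a geometric chain in one step. The floors that we need are then found by lowering one entry of the chain.
\item The bijection $\A$ factors through a surjection onto $\parkm$. Both factors must then be bijections, so no stabilizer has to be computed and no uniqueness of coset representatives has to be proved in advance (Theorem \ref{zeta}).
\item The point $\A(\waf)$ is read off from heights modulo $p$ (Lemma \ref{cong}). This reduces part (2) to one line of arithmetic, after which part (4) amounts to sorting $2n$ integers.
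\end{itemize}

Several ideas are borrowed. The element $\waf_p$ goes back to Fan \cite{Fan} and Sommers \cite{Som05}. Its construction from the point $\check\rho/h$ is that of Thiel and Williams \cite[Section 4.3]{TW}, and uses an observation of Kostant (see also \cite{LP}).
Our proof of part (1) is a compressed form of the coset argument in \cite{Som97,Thi}.
The numbers $k_\alpha$ of Section \ref{chains} are due to Athanasiadis, following Cellini and Papi \cite{CP} for $m=1$. Theorem \ref{dom} and Lemma \ref{ind} are in substance his results, and only the proofs differ.
Shortening a sum of roots by means of a positive inner product is a classical device, used for instance in \cite[Lemma 2.1]{Ath}, and Gordan's theorem is applied to roots in \cite{Alc} as well.
In type $A_{n-1}$, the link between the point $\waf(\check\rho/h)$ and the window of $\waf^{-1}$, and the idea of reading that window modulo $p$, come from \cite{GMV}. The view of the zeta map as a sorting procedure comes from \cite{ALW,GMV}.

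\subsection{Structure of the article}
Section \ref{roots} fixes notation and lists the facts that we assume.
Sections \ref{and} and \ref{andA} prove parts (1) and (2).
Section \ref{chains} treats geometric chains, and Sections \ref{zetasec} and \ref{zetaA} prove parts (3) and (4).
Section \ref{shi} is not needed for the Main Theorem. It shows that the same lemmas also give Thiel's theorems on minimal alcoves in all chambers.

\section{Root systems and alcoves}\label{roots}
Let $\Phi$ span the Euclidean space $V$, with positive roots $\Phi^+$, simple roots $\Delta=\{\alpha_1,\ldots,\alpha_r\}$ and dominant chamber $C$.
Write the highest root as $\theta=\sum c_i\alpha_i$, so that $h=1+\sum c_i$. We put $[n]=\{1,\ldots,n\}$.
Our reference for reflection groups is \cite{Hum}.

\subsection{Affine roots}
We regard the \defn{affine root} $\alpha+k\delta$, where $\alpha\in\Phi$ and $k\in\Z$, as the function $x\mapsto\langle x,\alpha\rangle+k$ on $V$.
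The \defn{alcoves} are the regions cut out by the hyperplanes $H_\alpha^k=\{x:\langle x,\alpha\rangle=k\}$.
The \defn{fundamental alcove} $\ac$ is the open simplex on which all members of $\as=\Delta\cup\{\alpha_0\}$ are positive, where $\alpha_0=-\theta+\delta$.
An affine root is \defn{positive} if it is positive on $\ac$. Thus $\alpha+k\delta$ is positive when $k>0$, or when $k=0$ and $\alpha\in\Phi^+$.

The \defn{affine Weyl group} $\wa=W\ltimes\Q$ acts simply transitively on the alcoves \cite[Section 4.5]{Hum}, and acts on affine roots by $(\waf a)(x)=a(\waf^{-1}x)$.
We write $t_\mu$ for translation by $\mu$.
An element $\vaf$ and its alcove $\vaf\ac$ are \defn{dominant} if $\vaf\ac\subseteq C$. Each element of $\wa$ is $w\vaf$ for a unique $w\in W$ and a unique dominant $\vaf$.

Let $z=\check\rho/h$ be the point with $\langle z,\alpha_i\rangle=1/h$ for all $i\in[r]$. It lies in $\ac$.
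The \defn{height} of an affine root $a$ is the integer $\h(a)=h\,a(z)$, and $\ar_p$ is the set of affine roots of height $p$.
We have $\h(\alpha+k\delta)=\h(\alpha)+kh$ and $0<|\h(\alpha)|<h$ for $\alpha\in\Phi$, and $\ar_1=\as$.

\subsection{Addresses and floors}
The \defn{address} of an alcove $A$ consists of the integers $k(A,\alpha)=\lfloor\langle x,\alpha\rangle\rfloor$ for $\alpha\in\Phi^+$, where $x\in A$.
It determines $A$. Whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$ we have
\begin{equation}\label{addr}
k(A,\alpha)+k(A,\beta)\le k(A,\alpha+\beta)\le k(A,\alpha)+k(A,\beta)+1.
\end{equation}
We write $B\le A$ if $k(B,\alpha)\le k(A,\alpha)$ for all $\alpha\in\Phi^+$.

A \defn{floor} of an alcove or region is a wall that avoids the origin and separates it from the origin.
So the floors of $\waf\ac$ are the hyperplanes $H_\alpha^l$ with $\alpha-l\delta\in\waf(\as)$ and $l\ge1$. We always write floors with $l\ge1$.
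For a floor of a dominant alcove $A$ we have $\alpha\in\Phi^+$ and $l=k(A,\alpha)$. The neighbouring alcove across this floor is again dominant, and its address is that of $A$ with the entry at $\alpha$ lowered by one.

\subsection{Three textbook facts}
Apart from the above, we use only the following.
\begin{enumerate}
\item[(F1)] If $\beta,\gamma\in\Phi$ and $\langle\beta,\gamma\rangle>0$, then $\beta-\gamma\in\Phi\cup\{0\}$ \cite[VI, \S1.3]{Bou}.
\item[(F2)] If $w\in W$, $\beta\in\Phi^+$ and $w\beta\notin\Phi^+$, then $ws_\beta$ has smaller length than $w$ \cite[Section 5.7]{Hum}.
\item[(F3)] Suppose that finitely many affine functions with rational coefficients are nowhere simultaneously positive. Then some combination of them with nonnegative integer coefficients, not all zero, is a constant $\le0$. This is the affine form of Gordan's theorem \cite[Section 7.8]{Sch}.
\end{enumerate}

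\section{The uniform Anderson map}\label{and}
Fix a positive integer $p$ prime to $h$.
An element $\waf\in\wa$ is \defn{$p$-stable} if every member of $\waf(\ar_p)$ is positive, and $\wa^p$ is the set of these elements.
The \defn{Sommers region} $\som$ is the set of points at which all members of $\ar_p$ are positive. Hence
\begin{equation}\label{stable}
\waf\in\wa^p\iff\ac\subseteq\waf(\som).
\end{equation}

\begin{lemma}\label{wp}
Exactly one $\waf_p\in\wa$ maps $\som$ onto $p\ac$. It satisfies $\waf_p(z)=pz$.
\end{lemma}
\begin{proof}
For $\alpha\in\Phi$ the number $\langle pz,\alpha\rangle=p\h(\alpha)/h$ is not an integer. So $pz$ lies in an alcove, say $pz=\waf_p(y)$ with $y\in\ac$.
Affine roots take values in $\frac1h\Z$ at $pz$, hence also at $y$. In particular $\alpha_i(y)\ge1/h$ for $0\le i\le r$.
With $c_0=1$ we have $\sum_{i=0}^rc_i\alpha_i(y)=1$ and $\sum_{i=0}^rc_i=h$. This forces equality throughout, so $y=z$.

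Therefore $\waf_p(\ar_p)$ consists of the affine roots $\alpha+k\delta$ with value $p/h$ at $pz$, that is, with $p\h(\alpha)+kh=p$.
This equation says that $k=pk'$ with $\alpha+k'\delta\in\ar_1$. So $\waf_p(\ar_p)=\Delta\cup\{-\theta+p\delta\}$, and $\waf_p(\som)=p\ac$.

Any $\waf$ that maps the simplex $\som$ onto $p\ac$ matches up their facets, so it also maps $\ar_p$ onto $\Delta\cup\{-\theta+p\delta\}$.
Then every simple root has value $p/h$ at $\waf(z)$. Thus $\waf(z)=\waf_p(z)$, and $\waf=\waf_p$ because $z\in\ac$.
\end{proof}

The \defn{uniform Anderson map} is
\[\A:\wa^p\to\Q/p\Q,\qquad\A(\waf)=\waf\waf_p^{-1}(0)+p\Q.\]

\begin{theorem}\label{bij}
The map $\A$ is a bijection.
\end{theorem}
\begin{proof}
Fix $\mu\in\Q$. The solutions of $\waf\waf_p^{-1}(0)\in\mu+p\Q$ are the elements $\waf=t_\mu g\waf_p$ with $g\in W\ltimes p\Q$.
By \eqref{stable} and Lemma \ref{wp}, such an element is $p$-stable if and only if $\ac-\mu\subseteq g(p\ac)$.
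The group $W\ltimes p\Q$ is $\wa$ conjugated by the dilation by $p$. So the simplices $g(p\ac)$ are the regions cut out by the hyperplanes $H_\alpha^{pk}$, each occurring once.
The alcove $\ac-\mu$ meets none of these hyperplanes, so it lies in $g(p\ac)$ for exactly one $g$.
\end{proof}

\begin{lemma}\label{cong}
Let $\waf\in\wa^p$ and let $\mu\in\Q$ represent $\A(\waf)$. Then for all $\alpha\in\Phi$,
\[h\langle\mu,\alpha\rangle\equiv\h(\waf^{-1}\alpha)\pmod p.\]
\end{lemma}
\begin{proof}
We may choose $\mu$ so that $\waf\waf_p^{-1}=t_\mu w$ with $w\in W$. Then $\waf(z)=\mu+p\,w(z)$ by Lemma \ref{wp}.
Pairing with $h\alpha$ gives $\h(\waf^{-1}\alpha)=h\langle\mu,\alpha\rangle+p\h(w^{-1}\alpha)$.
\end{proof}

\section{The Anderson map in type $A_{n-1}$}\label{andA}
In this section $\Phi^+=\{e_i-e_j:1\le i<j\le n\}$, so that $W=S_n$, $h=n$ and $\Q$ consists of the vectors in $\Z^n$ with sum zero.

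\subsection{Affine permutations}
As usual, $\waf=wt_\mu$ is identified with the permutation $i+sn\mapsto w(i)+(\mu_i+s)n$ of $\Z$, where $i\in[n]$ and $s\in\Z$.
For distinct $i,j\in[n]$ put $a_{i+sn,\,j+tn}=e_i-e_j+(t-s)\delta$.
For all integers $i\not\equiv j\pmod n$ the definitions then give $\h(a_{i,j})=j-i$ and $\waf(a_{i,j})=a_{\waf(i),\waf(j)}$.
So $\waf$ is $p$-stable exactly when $\waf(i)<\waf(i+p)$ for all $i\in\Z$. Moreover, for distinct $i,j\in[n]$,
\begin{equation}\label{htA}
n\langle\waf(z),e_i-e_j\rangle=\h\bigl(\waf^{-1}(e_i-e_j)\bigr)=\waf^{-1}(j)-\waf^{-1}(i).
\end{equation}

\subsection{The combinatorial Anderson map}
A \defn{vertically labelled $p/n$-Dyck path} is a pair $(P,\sigma)$. Here $P_1\le\cdots\le P_n$ are integers with $0\le P_i\le p(i-1)/n$, the abscissae of the North steps, and $\sigma\in S_n$ has $\sigma(i)<\sigma(i+1)$ whenever $P_i=P_{i+1}$.
We identify it with the vector $f$ given by $f_{\sigma(i)}=P_i$.
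These vectors are the \defn{$p/n$-parking functions}: the $f\in\Z_{\ge0}^n$ with $\#\{i:f_i<l\}\ge nl/p$ for all $l\in[p]$. They form the set $\pf_{p/n}$.

Given $\waf\in\wa^p$, let $M$ be the least integer with $\waf(M)>0$, and put $N=\{i-M:\waf(i)>0\}$.
Give the box $(x,y)$ the label $py-n(x+1)$, and let $P_i$ count the boxes $(x,i-1)$ with $0\le x<p$ whose label lies in $N$. Set
\begin{equation}\label{rows}
l_i=p(i-1)-nP_i,\qquad\sigma(i)=\waf(l_i+M).
\end{equation}
Then $\A_{GMV}(\waf)=(P,\sigma)$; see \cite[Section 3.1]{GMV} and \cite[Section 7]{Thi}.

Let us check that this is a vertically labelled path.
The set $N$ has minimum $0$ and is closed under adding $n$ and adding $p$. So $l_i$ is the least element of $N$ congruent to $p(i-1)$ modulo $n$.
Hence $\sigma(i)\in[n]$, and $\sigma$ is a permutation because these $n$ congruence classes are distinct.
From $l_i\ge0$ and $l_{i+1}\le l_i+p$ we get $P_i\le p(i-1)/n$ and $P_i\le P_{i+1}$.
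If $P_i=P_{i+1}$, then $l_{i+1}=l_i+p$, and stability gives $\sigma(i)<\sigma(i+1)$.

\subsection{The two Anderson maps agree}
Let $\pi_{\Q}$ and $\pi_{\pf}$ be the projections of $\Q/p\Q$ and $\pf_{p/n}$ to $(\Z/p\Z)^n/\langle(1,\ldots,1)\rangle$.
The first is a bijection, because $n$ is invertible modulo $p$.

\begin{theorem}\label{gmv}
The map $\pi_{\pf}$ is a bijection, and $\A_{GMV}=\chi\circ\A$ for $\chi=\pi_{\pf}^{-1}\circ\pi_{\Q}$.
\end{theorem}
\begin{proof}
Let $f=\A_{GMV}(\waf)$ and let $\mu$ represent $\A(\waf)$.
By \eqref{rows} we have $nf_j\equiv M-\waf^{-1}(j)\pmod p$ for all $j\in[n]$. So \eqref{htA} and Lemma \ref{cong} give
\[n(f_i-f_j)\equiv\waf^{-1}(j)-\waf^{-1}(i)\equiv n(\mu_i-\mu_j)\pmod p.\]
Thus $\pi_{\pf}\circ\A_{GMV}=\pi_{\Q}\circ\A$. By Theorem \ref{bij} this also shows that $\pi_{\pf}$ is surjective.

Parking functions have entries in $\{0,\ldots,p-1\}$. So if $\pi_{\pf}$ were not injective, there would be $f,g\in\pf_{p/n}$ and $0<l<p$ with $g_i\equiv f_i-l\pmod p$ for all $i$.
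Then $\#\{i:f_i<l\}\ge nl/p$ and $\#\{i:f_i\ge l\}=\#\{i:g_i<p-l\}\ge n-nl/p$.
Both must be equalities, but $nl/p$ is not an integer.
\end{proof}

\begin{mdframed}
\textbf{Example.} Take $n=4$, $p=9$ and the element with $\waf(1),\ldots,\waf(4)=-3,10,4,-1$, as in \cite{Thi}.
Its inverse takes the values $5,-6,8,3$ on $[4]$, so $M=-6$.
Solving $4f_j\equiv-6-\waf^{-1}(j)\pmod 9$ gives $\A_{GMV}(\waf)=(4,0,1,0)$.
The class $\A(\waf)$ is represented by $(-4,1,2,1)$, which is congruent to $(4,0,1,0)+(1,1,1,1)$ modulo $9$.
\end{mdframed}

\section{Geometric chains and their alcoves}\label{chains}
We return to an arbitrary $\Phi$, and from now on take $p=mh+1$ with $m\ge1$. \defn{Stable} means $p$-stable.

\subsection{A cancellation lemma}
The next lemma is the core of the proof. Its special case $d=u$ is Shi's theorem that the inequalities \eqref{addr} characterise addresses.

\begin{lemma}\label{cancel}
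Let $d_\alpha\le u_\alpha$ be integers for $\alpha\in\Phi^+$, and suppose that
\begin{equation}\label{local}
d_{\alpha+\beta}-1\le d_\alpha+u_\beta\le u_{\alpha+\beta}\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.
\end{equation}
Then some $x\in V$ satisfies $d_\alpha<\langle x,\alpha\rangle<u_\alpha+1$ for all $\alpha\in\Phi^+$.
\end{lemma}
\begin{proof}
Consider a relation $\beta_1+\cdots+\beta_s=\gamma_1+\cdots+\gamma_t$ between positive roots, with repetitions allowed. Call
\[\sum_{j=1}^t(u_{\gamma_j}+1)-\sum_{i=1}^sd_{\beta_i}\]
its \defn{excess}. By (F3), applied in the coordinates $\langle x,\alpha_i\rangle$, it is enough to show that every nonempty relation has positive excess.

In a nonempty relation the two sides are the same nonzero vector, so their inner product is positive.
Hence $\langle\beta,\gamma\rangle>0$ for some $\beta$ on the left and some $\gamma$ on the right. By (F1) one of three moves is available, where $\eta\in\Phi^+$.
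\begin{enumerate}
\item[(a)] If $\beta=\gamma$, delete both. The excess drops by $u_\beta+1-d_\beta>0$.
\item[(b)] If $\beta=\eta+\gamma$, replace $\beta$ by $\eta$ and delete $\gamma$. The excess drops by $d_\eta+u_\gamma+1-d_\beta\ge0$.
\item[(c)] If $\gamma=\beta+\eta$, replace $\gamma$ by $\eta$ and delete $\beta$. The excess drops by $u_\gamma-d_\beta-u_\eta\ge0$.
\end{enumerate}
Each move gives a relation with fewer terms, so we eventually reach the empty relation, whose excess is $0$.
The last move is of type (a), since the other two leave a term $\eta$. So the excess was positive at the start.
\end{proof}

\subsection{The alcove of a geometric chain}
Let $\J=(J_1\supseteq\cdots\supseteq J_m)$ be a chain of order filters of the root poset. Put $J_0=\Phi^+$, $J_i=J_m$ for $i>m$, and $I_i=\Phi^+\setminus J_i$.
The chain is \defn{geometric} \cite{Ath} if $(J_i+J_j)\cap\Phi^+\subseteq J_{i+j}$ for all $i,j\geq0$, and $(I_i+I_j)\cap\Phi^+\subseteq I_{i+j}$ whenever $i+j\le m$.

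We record $\J$ by the function $d:\Phi^+\to\{0,\ldots,m\}$ for which $d_\alpha$ is the largest $i\le m$ with $\alpha\in J_i$. The two conditions become
\begin{equation}\label{geo}
\min(m,d_\alpha+d_\beta)\le d_{\alpha+\beta}\le d_\alpha+d_\beta+1\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.
\end{equation}
The \defn{truncation} of a dominant alcove $B$ is the function $\alpha\mapsto\min(m,k(B,\alpha))$.
It is weakly increasing on the root poset and satisfies \eqref{geo} by \eqref{addr}, so it records a geometric chain.

For any function $d:\Phi^+\to\Z_{\ge0}$, define its \defn{closure} $k$ by
\[k_\alpha=\max\{d_{\beta_1}+\cdots+d_{\beta_s}:\alpha=\beta_1+\cdots+\beta_s,\ \beta_i\in\Phi^+\}.\]
Clearly $d_\alpha\le k_\alpha$ and $d_\alpha+k_\beta\le k_{\alpha+\beta}$. Adding inequalities shows that
\begin{equation}\label{closure}
\langle x,\alpha\rangle>d_\alpha\text{ for all }\alpha\in\Phi^+\quad\Longrightarrow\quad\langle x,\alpha\rangle>k_\alpha\text{ for all }\alpha\in\Phi^+.
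\end{equation}

\begin{lemma}\label{alcove}
Let $d:\Phi^+\to\{0,\ldots,m\}$ satisfy \eqref{geo}. Then its closure is the address of a dominant alcove $A_d$ with truncation $d$.
If $B$ is an alcove with $k(B,\alpha)\ge d_\alpha$ for all $\alpha\in\Phi^+$, then $A_d\le B$.
\end{lemma}
\begin{proof}
Put $u_\alpha=d_\alpha$ if $d_\alpha<m$, and $u_\alpha=k_\alpha$ if $d_\alpha=m$. Then $d\le u\le k$, and the first inequality of \eqref{local} follows from \eqref{geo}.
For the second there are two cases.
If $d_{\alpha+\beta}<m$, then $d_\alpha+d_\beta\le d_{\alpha+\beta}<m$ by \eqref{geo}, so $d_\alpha+u_\beta=d_\alpha+d_\beta\le u_{\alpha+\beta}$.
If $d_{\alpha+\beta}=m$, then $d_\alpha+u_\beta\le d_\alpha+k_\beta\le k_{\alpha+\beta}=u_{\alpha+\beta}$.

Lemma \ref{cancel} and \eqref{closure} now give a point $x$ with
\[k_\alpha<\langle x,\alpha\rangle<u_\alpha+1\le k_\alpha+1\qquad\text{for all }\alpha\in\Phi^+.\]
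So $x$ lies in a dominant alcove with address $k$, and $k=u$. Its truncation is $\min(m,u)=d$. The last claim is \eqref{closure}.
\end{proof}

In particular, every function $d:\Phi^+\to\{0,\ldots,m\}$ satisfying \eqref{geo} records a geometric chain $\J$. We write $A_d=\vaf_\J\ac$.
The dominant alcoves with truncation $d$ make up one dominant region of the $m$-Shi arrangement (see Section \ref{shi}), and the lemma says that $A_d$ is its minimal alcove.
So $\vaf_\J$ is the element called $\waf_R$ in \cite{Thi}.

\subsection{Floors and stability}
Call a hyperplane $H_\alpha^l$ with $\alpha\in\Phi^+$ and $l\ge1$ \defn{admissible for $w\in W$} if either $l<m$, or $l=m$ and $w\alpha\in\Phi^+$.

\begin{lemma}\label{crit}
Let $w\in W$ and let $\vaf$ be dominant. Then $w\vaf$ is stable if and only if all floors of $\vaf\ac$ are admissible for $w$.
\end{lemma}
\begin{proof}
Since $\ar_p=\as+m\delta$, the set $w\vaf(\ar_p)$ consists of the affine roots $w\alpha+(m-l)\delta$ with $\alpha-l\delta\in\vaf(\as)$.
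Those with $l\le0$ are positive. Those with $l\ge1$ come from the floors $H_\alpha^l$ of $\vaf\ac$, and are positive exactly when the floor is admissible for $w$.
\end{proof}

\begin{lemma}\label{desc}
If $B\le A$ are distinct dominant alcoves, then $A$ has a floor $H_\alpha^l$ with $k(B,\alpha)<l$.
\end{lemma}
\begin{proof}
Some wall $H_\alpha^l$ of $A$, with $\alpha\in\Phi^+$, separates $A$ from $B$. As $B\le A$, this means $0\le k(B,\alpha)<l\le k(A,\alpha)$. So the wall is a floor.
\end{proof}

\begin{theorem}\label{dom}
The map $\J\mapsto\vaf_\J$ is a bijection from geometric chains to dominant stable elements.
\end{theorem}
\begin{proof}
The map is injective because $A_d$ has truncation $d$.
If $A_d$ had a floor $H_\alpha^l$ with $l>m$, crossing it would lower the address and keep the truncation, contrary to Lemma \ref{alcove}.
So $\vaf_\J$ is stable by Lemma \ref{crit}.

Now let $B$ be the alcove of a dominant stable element, and let $d$ be its truncation. Then $A_d\le B$.
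If $A_d\ne B$, Lemma \ref{desc} gives a floor $H_\alpha^l$ of $B$ with $k(A_d,\alpha)<l$, and $l\le m$ by Lemma \ref{crit}.
But then $A_d$ and $B$ have different truncations. So $B=A_d$.
\end{proof}

A root $\alpha\in\Phi^+$ is a \defn{rank $m$ indecomposable element} of $\J$ if $k_\alpha=m$ and $\alpha\notin J_i+J_j$ whenever $i+j=m$. Let $\ind(\J)$ be the set of these roots.
(The definition in \cite{Ath,Thi} has a third condition. At rank $m$ it only asks that certain positive roots lie in $J_0$, so it is void.)

\begin{lemma}\label{ind}
Let $d$ record the geometric chain $\J$. For $\alpha\in\Phi^+$ the following are equivalent:
\begin{enumerate}
\item[(i)] $H_\alpha^m$ is a floor of $A_d$;
\item[(ii)] $\alpha\in\ind(\J)$;
\item[(iii)] $d_\alpha=m$, and $d_\beta+d_\gamma<m$ whenever $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Phi^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). Then $k_\alpha=m$. Let $B$ be the alcove across the floor.
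If $\alpha=\beta+\gamma$, then $d_\beta+d_\gamma\le k(B,\beta)+k(B,\gamma)\le k(B,\alpha)=m-1$. This gives (ii).
Since $d=\min(m,k)$, (ii) implies (iii).

Assume (iii), and let $d'$ be $d$ with the value at $\alpha$ lowered to $m-1$. Then $d'$ still satisfies \eqref{geo}.
Indeed, only two kinds of inequality could be harmed. The lower bounds on $d'_\alpha$ hold by (iii), and $d'_{\alpha+\beta}\le d'_\alpha+d'_\beta+1$ holds because its right side is at least $m$.
By Lemma \ref{alcove} we have $A_{d'}\le A_d$, and the two alcoves are distinct.
Lemma \ref{desc} gives a floor $H_\beta^l$ of $A_d$ with $k(A_{d'},\beta)<l$, and $l\le m$ because $\vaf_\J$ is stable.
Thus $d'_\beta<l\le d_\beta$, which forces $\beta=\alpha$ and $l=m$.
\end{proof}

\begin{mdframed}
\textbf{Example.} In type $A_2$ with $m=1$ and $J_1=\Phi^+$, the function $d$ is constantly $1$. Its closure takes the values $1,1,2$ at $\alpha_1,\alpha_2,\theta$.
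The alcove $A_d$ is given by $\langle x,\alpha_1\rangle>1$, $\langle x,\alpha_2\rangle>1$ and $\langle x,\theta\rangle<3$.
Its floors are $H_{\alpha_1}^1$ and $H_{\alpha_2}^1$, and $\ind(\J)=\{\alpha_1,\alpha_2\}$.
\end{mdframed}

\section{The uniform zeta map}\label{zetasec}
For a geometric chain $\J$, let $W_\J$ be the group generated by the reflections $s_\beta$ with $\beta\in\ind(\J)$.
An \defn{$m$-nonnesting parking function} \cite{ARR,Rho} is a pair $[w,\J]=(wW_\J,\J)$ with $w\in W$.
These pairs form the set $\parkm$, on which $W$ acts by $w_1\cdot[w,\J]=[w_1w,\J]$.

\begin{theorem}\label{zeta}
Every coset $wW_\J$ contains exactly one $w'$ with $w'(\ind(\J))\subseteq\Phi^+$, and
\[\Theta:\parkm\to\wa^p,\qquad\Theta([w,\J])=w'\vaf_\J\]
is a bijection. The \defn{zeta map} $\zeta=\Theta^{-1}\circ\A^{-1}$ is an isomorphism of $W$-sets from $\Q/p\Q$ to $\parkm$. Its inverse is $\Gamma:[w,\J]\mapsto w\A(\vaf_\J)$.
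\end{theorem}
\begin{proof}
A floor that is admissible for some $w$ is admissible for the identity. So Lemma \ref{crit}, Theorem \ref{dom} and Lemma \ref{ind} show that the stable elements are exactly the products
\[w\vaf_\J\qquad\text{with }w(\ind(\J))\subseteq\Phi^+,\]
and that $w$ and $\J$ are determined by the product. Define $\Psi:\wa^p\to\parkm$ by $\Psi(w\vaf_\J)=[w,\J]$.
By (F2), an element of least length in a coset $wW_\J$ maps $\ind(\J)$ into $\Phi^+$. Hence $\Psi$ is surjective.

Next let $\beta\in\ind(\J)$, and let $\mu$ represent $\A(\vaf_\J)$.
By Lemma \ref{ind} we have $\beta-m\delta\in\vaf_\J(\as)$, so $\vaf_\J^{-1}\beta$ has height $p$.
By Lemma \ref{cong}, $p$ divides $\langle\mu,\beta\rangle$. So $s_\beta\mu=\mu-\langle\mu,\beta\rangle\beta^\vee$ lies in $\mu+p\Q$.
Thus $W_\J$ fixes $\A(\vaf_\J)$, and $\Gamma$ is well defined. It is clearly equivariant.

The formula for $\A$ gives $\Gamma\circ\Psi=\A$. Since $\A$ is bijective and $\Psi$ is surjective, both $\Psi$ and $\Gamma$ are bijective.
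The bijectivity of $\Psi$ is the claim about $w'$, and $\Theta=\Psi^{-1}$. Finally $\zeta=\Psi\circ\A^{-1}=\Gamma^{-1}$.
\end{proof}

\section{The zeta map in type $A_{n-1}$}\label{zetaA}
Take $\Phi$ as in Section \ref{andA} and $m=1$, so that $p=n+1$. A geometric chain is now a single, arbitrary order filter $J$.

\subsection{Diagonally labelled Dyck paths}
Order filters $J$ correspond to Dyck paths $D(J)$ from $(0,0)$ to $(n,n)$: the box with top right corner $(i,j)$ lies above $D(J)$ when $e_i-e_j\in J$. In other words,
\begin{equation}\label{path}
e_i-e_j\in J\iff\text{the $i$-th East step of $D(J)$ precedes its $j$-th North step.}
\end{equation}
The pair $(i,j)$ is a \defn{valley} if these two steps are consecutive.
A \defn{diagonally labelled Dyck path} is a pair $(w,D)$ with $w\in S_n$ and $w(i)<w(j)$ for every valley $(i,j)$ of $D$. Let $\D_n$ be the set of these pairs.

By Lemma \ref{ind}(iii), $\ind(J)$ is the set of minimal elements of $J$, and these correspond to the valleys of $D(J)$.
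So $(w,D(J))\in\D_n$ exactly when $w(\ind(J))\subseteq\Phi^+$. By Theorem \ref{zeta}, the rule $\epsilon([w,J])=(w',D(J))$ is therefore a bijection from $\mathsf{Park}_\Phi^{(1)}$ to $\D_n$.

\subsection{The combinatorial zeta map}
Let $(P,\sigma)\in\pf_{(n+1)/n}$. Its $i$-th row has \defn{area} $a_i=i-1-P_i$ and label $\sigma(i)$.
Make passes $t=0,1,\ldots,n$ through the rows $i=1,\ldots,n$.
In pass $t$, a row of area $t$ produces a North step and has its label written down, and a row of area $t-1$ produces an East step.
Then $\zeta_{HL}(P,\sigma)$ is the pair formed by the resulting word and the resulting path \cite{HL}, \cite[Section 14]{Thi}.

\subsection{The two zeta maps agree}
\begin{theorem}\label{hl}
We have $\zeta_{HL}=\epsilon\circ\zeta\circ\chi^{-1}$.
\end{theorem}
\begin{proof}
Write a stable element as $\waf=w\vaf_J$, so that $\epsilon(\zeta(\A(\waf)))=(w,D(J))$. Let $(P,\sigma)=\A_{GMV}(\waf)$.
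By Theorems \ref{bij} and \ref{gmv} it suffices to show that $\zeta_{HL}(P,\sigma)=(w,D(J))$.

Put $b_j=\waf^{-1}(w(j))-M=\vaf_J^{-1}(j)-M$ for $j\in[n]$.
The point $\vaf_J(z)$ lies in a dominant alcove whose truncation records $J$. So \eqref{htA} gives
\begin{equation}\label{sorted}
b_1<\cdots<b_n,\qquad\text{and}\qquad e_i-e_j\in J\iff b_i+n<b_j.
\end{equation}
By \eqref{rows}, the numbers $l_i=na_i+i-1$ are a rearrangement of the $b_j$, and the row with $l_i=b_j$ has label $w(j)$.

Say that pass $t$ visits row $i$ at time $nt+i-1$. Then row $i$ produces its North step and its label at time $l_i$, and its East step at time $l_i+n$.
So the labels are written in the order $w(1),\ldots,w(n)$, the $j$-th North step is drawn at time $b_j$, and the $i$-th East step is drawn at time $b_i+n$.
By \eqref{sorted} and \eqref{path}, the path is $D(J)$.
\end{proof}

Theorems \ref{bij}, \ref{gmv}, \ref{zeta} and \ref{hl} are the four parts of the Main Theorem.

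\section{Minimal alcoves in the other chambers}\label{shi}
The \defn{$m$-Shi arrangement} consists of the hyperplanes $H_\alpha^l$ with $\alpha\in\Phi^+$ and $-m<l\le m$.
We close by recovering \cite[Theorems 12.4 and 12.6]{Thi}, which identify $\wa^{mh+1}$ with the set of its regions for any $\Phi$ and $m$.

\begin{theorem}
Each region $R$ of the $m$-Shi arrangement contains the alcove of exactly one stable element.
Among the alcoves in $R$, this one minimises $|k(\,\cdot\,,\beta)|$ for every $\beta\in\Phi^+$. It has the same floors as $R$.
\end{theorem}
\begin{proof}
Say $R\subseteq wC$. The hyperplanes of the arrangement that meet $wC$ are the images under $w$ of those admissible for $w$.
Let $m_\alpha$ be $m$ if $w\alpha\in\Phi^+$, and $m-1$ otherwise.
Then there is a function $d$ such that a dominant alcove $B$ has $wB\subseteq R$ exactly when $\min(m_\alpha,k(B,\alpha))=d_\alpha$ for all $\alpha\in\Phi^+$.

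We have $d_{\alpha+\beta}\le d_\alpha+d_\beta+1$. This is trivial if $d_\alpha$ or $d_\beta$ is at least $m-1$, and otherwise follows from \eqref{addr}.
So Lemma \ref{cancel} applies with $u$ equal to the closure $k$ of $d$. By \eqref{closure}, $k$ is the address of a dominant alcove $A$, and $d_\alpha\le k(A,\alpha)\le k(B,\alpha)$ whenever $wB\subseteq R$.
Hence $wA\subseteq R$. The alcove $wA$ is minimal as claimed, since for $\beta=\pm w\alpha$ the entry $k(wB,\beta)$ is $k(B,\alpha)$ or $-k(B,\alpha)-1$ according to the sign.

Crossing an inadmissible floor of $A$ would lower its address without leaving $w^{-1}R$. So all floors of $A$ are admissible, and $wA$ belongs to a stable element by Lemma \ref{crit}.
Any other alcove in $w^{-1}R$ has a floor separating it from $A$, by Lemma \ref{desc}. That floor is inadmissible, which proves uniqueness.

The floors of $wA$ belong to the arrangement, so they are floors of $R$.
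Conversely, let $R'$ be the region across a floor $H$ of $R$, and construct $d'$ and $A'$ from $R'$ in the same way. Then $d'\le d$, so $A'\le A$.
By Lemma \ref{desc} some floor of $wA$ separates it from $wA'$. This floor belongs to the arrangement and separates $R$ from $R'$, so it is $H$.
\end{proof}

\end{document}
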